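# Embedding calculus of Legendrian submanifolds in contact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Goodwillie–Weiss tower of the space of Legendrian embeddings in an arbitrary contact manifold in terms of the tower of smooth embeddings. In dimensions at least five its limit is the space of formal Legendrian embeddings. For long Legendrian knots, every stage from the second on is the product of the corresponding smooth stage with $\mathbb Z\times\Omega^2S^2$.

As a consequence, the limit of the tower does not separate Legendrian isotopy classes. This failure occurs in the standard contact space of every dimension and in large classes of other contact manifolds.

## 1. Introduction

This section states the results. The definitions are collected in Section 2.

Embedding calculus approximates the space $\mathrm{Emb}$ of embeddings of a manifold $\Lambda$ into a manifold $Y$ by a tower of spaces $T_k\mathrm{Emb}$ with limit $T_\infty\mathrm{Emb}$. In codimension at least three the approximation converges. For classical knots the stages give invariants of finite order, and it is a well-known problem whether the limit distinguishes all knots.

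If $Y$ is a contact manifold, the same construction applies to the space $\mathrm{Leg}$ of Legendrian embeddings. It gives evaluation maps $\mathrm{ev}_k:\mathrm{Leg}(\Lambda)\to T_k\mathrm{Leg}$ for $1\le k\le\infty$.

**Question.** What is $T_\infty\mathrm{Leg}$? Is $\mathrm{ev}_\infty$ a weak equivalence, or at least injective on path components?

We recall a version of this question from the K3 problem list [K3], but have not been able to check its wording there. We answer the question as stated above. The corresponding problem for smooth knots is not addressed.

Write $\mathrm{FLeg}$ for the space of formal Legendrian embeddings.

**Theorem 1.** *For every contact manifold and every $1\le k\le\infty$, the map $T_k\mathrm{Leg}\to T_k\mathrm{FLeg}$ is a weak equivalence. Both spaces are obtained from $T_k\mathrm{Emb}$ by a homotopy pullback that involves only tangential data.*

(See Theorem 3.1.)

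**Theorem 2.** *If $\dim Y\ge5$ and $\Lambda$ is closed, then $T_\infty\mathrm{Leg}$ is weakly equivalent to $\mathrm{FLeg}(\Lambda)$. For connected $\Lambda$ and $k\ge2$, the components of $T_k\mathrm{Leg}$ correspond bijectively to the isotopy classes of loose Legendrian embeddings.*

(See Theorem 3.3.)

**Theorem 3.** *For long Legendrian knots in the standard contact space and $2\le k\le\infty$,*
$$T_k\mathrm{Leg}\simeq T_k\mathrm{Emb}\times\mathbb Z\times\Omega^2S^2 .$$
*On components, the last two factors record exactly the Thurston–Bennequin and rotation numbers. The map $\pi_0\mathrm{ev}_k$ is surjective for finite $k$. It is neither injective nor surjective for $k=\infty$.*

(See Theorems 3.4 and 3.5.)

**Theorem 4.** *The map $\pi_0\mathrm{ev}_\infty$ fails to be injective for Legendrian spheres in each of the following cooriented contact manifolds:*

1. *the standard $\mathbb R^3$ and $S^3$;*
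2. *any closed overtwisted $3$-manifold;*
3. *any manifold of dimension at least five that is not overtwisted.*

(See Theorem 4.1.)

The closest earlier results are the following. Fuchs and Tabachnikov [FT] proved that Vassiliev invariants of Legendrian knots in $\mathbb R^3$ depend only on the framed knot type and the rotation number. That theorem does not by itself describe the homotopy types of the stages or the components of their limit. Murphy [Mu] and Casals and del Pino [CP] proved an $h$-principle for families of Legendrian knots after sufficiently many stabilizations. Theorem 1 requires no stabilization.

Nakade [Na] compared the tower of Lagrangian embeddings with that of totally real embeddings. The short proof of Theorem 1 follows the same pattern, which is to compare two functors on unions of discs. The splitting in Theorem 3 uses the null-homotopy of the tangent map of a long knot that appears in Sinha's work [Si]. The surjectivity statement uses Whitehead doubles as studied by Lin [Li] and Rudolph [Ru], and is close in spirit to Baader's result on quasipositive knots [Ba]. The Legendrians in Theorem 4 are known examples; what we prove is that the tower identifies them.

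## 2. Conventions and definitions

**2.1. Two settings.** Throughout, $(Y,\xi)$ is a contact manifold of dimension $2n+1\ge3$.

In the *closed setting*, $\Lambda$ is a closed $n$-manifold and $Y$ has no boundary.

In the *long setting*, $\Lambda=I=[0,1]$ and $Y=[0,1]\times\mathbb R^2$, with $\xi=\ker(dz-y\,dx)$. Open subsets of $I$ are then required to contain both endpoints. All maps to $Y$ and all bundle maps agree near the endpoints with $t\mapsto(t,0,0)$ and its differential. Embeddings send interior points to interior points. We use the colimit topology over neighborhoods of the endpoints, so a compact family is standard on a common neighborhood.

**2.2. The spaces.** For an open set $U\subset\Lambda$ we consider the following spaces.

- $\mathrm{Emb}(U)$ is the space of smooth embeddings $U\to Y$.
- $\mathrm{Leg}(U)\subset\mathrm{Emb}(U)$ consists of the embeddings tangent to $\xi$.
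- $\mathrm{Mon}(U)$ is the space of fiberwise injective bundle maps $TU\to TY$.
- $\mathrm{Lag}(U)\subset\mathrm{Mon}(U)$ consists of the maps that send every fiber onto a Lagrangian subspace of $\xi$.

The space of *formal Legendrian embeddings* is the homotopy pullback
$$\mathrm{FLeg}(U)=\mathrm{Emb}(U)\times^h_{\mathrm{Mon}(U)}\mathrm{Lag}(U).$$
A point of it is an embedding $f$ together with a path in $\mathrm{Mon}(U)$ from $df$ to $\mathrm{Lag}(U)$. The usual definition asks that this path cover $f$. It gives a weakly equivalent space, since $\mathrm{Mon}(U)$ and $\mathrm{Lag}(U)$ both fiber over the space of maps $U\to Y$.

Constant paths give a natural map $\mathrm{Leg}\to\mathrm{FLeg}$. Two Legendrian embeddings are *formally isotopic* if they lie in one component of $\mathrm{FLeg}(\Lambda)$.

**2.3. The tower.** Let $\mathcal O_k$ be the poset of open subsets of $\Lambda$ diffeomorphic to a disjoint union of at most $k$ copies of $\mathbb R^n$. In the long setting a member of $\mathcal O_k$ has two further components, the *collars* $[0,a)$ and $(b,1]$. For a contravariant functor $F$ from open subsets of $\Lambda$ to spaces, put
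$$T_kF=\operatorname*{holim}_{U\in\mathcal O_k}F(U),\qquad T_\infty F=\operatorname*{holim}_k T_kF .$$
Restriction defines $\mathrm{ev}_k:F(\Lambda)\to T_kF$.

Following Weiss [We], $F$ is *good* if it takes isotopy equivalences to weak equivalences and increasing unions to homotopy limits. It is *polynomial of degree $\le j$* if, in addition, the cube
$$S\longmapsto F\Big(U\setminus\bigcup_{i\in S}A_i\Big),\qquad S\subset\{0,\dots,j\},$$
is homotopy cartesian whenever $A_0,\dots,A_j$ are pairwise disjoint closed subsets of $U$ missing $\partial\Lambda$.

**2.4. Classical invariants of long knots.** For a long Legendrian knot $L$, let $w(L)$ be the writhe and $r(L)$ the rotation number of its projection to the $(x,y)$-plane. The closure of $L$ has Thurston–Bennequin number $w(L)-1$. Every Legendrian knot in $\mathbb R^3$ is isotopic to such a closure [FT].

Both $w$ and $r$ are additive under concatenation. The two stabilizations change $(w,r)$ by $(-1,1)$ and $(-1,-1)$. Put
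$$Q=\{(w,r)\in\mathbb Z^2: w\equiv r \bmod 2\}.$$

## 3. The tower of Legendrian embeddings

### Comparison with the smooth tower

**Theorem 3.1.** *In either setting, and for $1\le k\le\infty$, the following hold.*

**a.** *The map $T_k\mathrm{Leg}\to T_k\mathrm{FLeg}$ is a weak equivalence.*

**b.** *There is a weak equivalence $T_k\mathrm{Leg}\simeq T_k\mathrm{Emb}\times^h_{\mathrm{Mon}(\Lambda)}\mathrm{Lag}(\Lambda)$.*

**c.** *The square*
$$\begin{array}{ccc}\mathrm{FLeg}(\Lambda)&\longrightarrow&T_k\mathrm{FLeg}\\ \downarrow&&\downarrow\\ \mathrm{Emb}(\Lambda)&\longrightarrow&T_k\mathrm{Emb}\end{array}$$
*is homotopy cartesian.*

The proof is in Subsection 5.2.

**Corollary 3.2.** *Formally isotopic Legendrian embeddings have the same image in $\pi_0T_\infty\mathrm{Leg}$. More generally, a family of Legendrian embeddings that is null-homotopic in $\mathrm{FLeg}(\Lambda)$ is null-homotopic in $T_\infty\mathrm{Leg}$.*

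Indeed, the composite $\mathrm{Leg}(\Lambda)\to T_\infty\mathrm{Leg}\to T_\infty\mathrm{FLeg}$ factors through $\mathrm{FLeg}(\Lambda)$, and its second map is a weak equivalence.

### Contact manifolds of dimension at least five

**Theorem 3.3.** *In the closed setting, let $n\ge2$.*

**a.** *The map $\mathrm{FLeg}(\Lambda)\to T_k\mathrm{FLeg}\simeq T_k\mathrm{Leg}$ is $(k-1)(n-1)$-connected for finite $k$, and is a weak equivalence for $k=\infty$.*

**b.** *For $2\le k\le\infty$, two Legendrian embeddings have the same image in $\pi_0T_k\mathrm{Leg}$ if and only if they are formally isotopic.*

**c.** *If $\Lambda$ is connected and $2\le k\le\infty$, then $\mathrm{ev}_k$ induces a bijection from the isotopy classes of loose Legendrian embeddings onto $\pi_0T_k\mathrm{Leg}$.*

The proof is in Subsection 5.3.

### Long Legendrian knots

**Theorem 3.4.** *In the long setting, let $2\le k\le\infty$. Then*
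$$T_k\mathrm{Leg}\simeq T_k\mathrm{Emb}\times\mathbb Z\times\Omega^2S^2 .$$
*There is a bijection $\pi_0T_k\mathrm{Leg}\cong\pi_0T_k\mathrm{Emb}\times Q$ under which the class of a Legendrian knot $L$ with underlying smooth knot $K$ corresponds to $(\mathrm{ev}_k(K),w(L),r(L))$.*

**Theorem 3.5.** *In the long setting the following hold.*

**a.** *For $2\le k<\infty$, every component of $T_k\mathrm{Leg}$ contains the images of Legendrian knots of infinitely many smooth knot types.*

**b.** *The map $\pi_0\mathrm{ev}_\infty$ is neither injective nor surjective.*

The proofs are in Subsections 5.4 and 5.5.

**Remark 3.6.** Statement **a** shows that no finite stage of the tower retains any bound of Bennequin type. For each finite $k$, there are Legendrian knots with arbitrarily large Thurston–Bennequin number whose underlying knots are trivial in $\pi_0T_k\mathrm{Emb}$.

## 4. Legendrian submanifolds that the tower does not distinguish

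Call Legendrian embeddings *indistinguishable* if their images lie in one component of $T_\infty\mathrm{Leg}$. In this section we work in the closed setting, with cooriented contact structures.

**Theorem 4.1.**

**a.** *For every $N$, the standard $\mathbb R^3$ and $S^3$ contain $N$ pairwise nonisotopic indistinguishable Legendrian knots.*

**b.** *Every closed overtwisted contact $3$-manifold contains two nonisotopic indistinguishable Legendrian knots.*

**c.** *Every contact manifold of dimension at least five that is not overtwisted contains two nonisotopic indistinguishable Legendrian spheres.*

**d.** *For $n\ge2$, the standard $\mathbb R^{2n+1}$ contains infinitely many pairwise nonisotopic indistinguishable Legendrian spheres.*

The proof is in Subsection 5.6. In each of these cases $\mathrm{ev}_\infty$ is not a weak equivalence. In cases **c** and **d** this happens although the codimension is at least three and the smooth tower converges.

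## 5. Proofs

### 5.1. Known facts and two preliminary results

We use the following facts about embedding calculus.

**(C1)** A natural map that is a weak equivalence on every $U\in\mathcal O_k$ induces a weak equivalence on $T_k$. Also, $T_k$ commutes with homotopy pullbacks. These are general properties of homotopy limits.

**(C2)** If $F$ is polynomial of degree $\le j$, then $F(\Lambda)\to T_kF$ is a weak equivalence for all $k\ge j$. Spaces of sections of a fiber bundle, with prescribed boundary behavior, are polynomial of degree $\le1$ [We].

**(C3)** If $\Lambda^n$ is closed, $\dim Y=m$ and $m-n\ge3$, then $\mathrm{Emb}(\Lambda)\to T_k\mathrm{Emb}$ is $(k(m-n-2)+1-n)$-connected [GW, GK].

**(C4)** In the long setting and for finite $k$, the set $G_k=\pi_0T_k\mathrm{Emb}$ is an abelian group. The map $K\mapsto\mathrm{ev}_k(K)\in G_k$ is an additive knot invariant of order $\le k-1$ [BCKS], and it is surjective [Ko]. The space $G_k\otimes\mathbb Q$ is dual to the space of additive rational invariants of order $\le k-1$ [BH].

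Fix $U\in\mathcal O_k$ and identify its components, other than the collars, with $j$ copies of $\mathbb R^n$. We introduce four finite-dimensional spaces.

- $P$ is the space of $j$-tuples of injective linear maps $A_i:\mathbb R^n\to T_{p_i}Y$.
- $P^L\subset P$ is the subspace where every $A_i$ has image a Lagrangian subspace of $\xi$.
- $C\subset P$ and $C^L\subset P^L$ are the subspaces where the $p_i$ are distinct interior points.

**Proposition 5.1.1.** *The map $e:\mathrm{Leg}(U)\to C^L$ that takes the differentials at the $j$ origins is a weak equivalence.*

*Proof.* We use Darboux coordinates $(v,z)\in\mathbb R^{2n}\times\mathbb R$ in which $\xi=\ker\big(dz+\tfrac12\omega(v,dv)\big)$, where $\omega$ is the standard symplectic form.

*Step 1: $e$ is locally trivial.* The group of contactomorphisms with compact support in the interior of $Y$ acts on $\mathrm{Leg}(U)$ and on $C^L$, and $e$ is equivariant.

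Fix $c\in C^L$. Choose Darboux charts centered at its points $p_i$, with disjoint compact closures in the interior of $Y$. In the model, the Heisenberg translations and the maps $(v,z)\mapsto(Bv,z)$ with $B\in Sp(2n,\mathbb R)$ are contactomorphisms. Together they act transitively on Lagrangian frames.

Cutting off their contact Hamiltonians gives finitely many compactly supported contact vector fields whose induced vectors at $c$ form a basis of $T_cC^L$. Composing their flows gives a local diffeomorphism onto a neighborhood of $c$. Thus for $c'$ near $c$ there is a contactomorphism $s(c')$, depending continuously on $c'$, with $s(c')c=c'$. The map $(c',f)\mapsto s(c')\circ f$ trivializes $e$ over this neighborhood.

*Step 2: the fiber over $c$ is weakly contractible.* Consider a compact family of embeddings $f$ in this fiber. Near the origin of the $i$-th copy of $\mathbb R^n$, write $f=(v,z)$ in the $i$-th chart.

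We have $v(0)=0$, $z(0)=0$ and $dz=-\frac12\omega(v,dv)$, so $dz(0)=0$. Hence there is a constant $M$ such that
$$|v(u)|\le M|u|,\qquad |z(u)|\le M|u|^2$$
on a ball about the origin, for the whole family. Choose a smaller closed ball $B_\varepsilon$ such that the region $\{|v|\le M\varepsilon,\ |z|\le M\varepsilon^2\}$ lies in the chart.

Choose an isotopy $\rho_s$ of embeddings $U\to U$ with the following properties.

- It starts at the identity and is the identity near the origins and the endpoints.
- The map $\rho_1$ sends each copy of $\mathbb R^n$ into its ball $B_\varepsilon$.
- The map $\rho_1$ sends the collars into smaller collars, on which all members of the family are standard and miss the charts.

Then $f\circ\rho_s$ is a deformation of the family inside the fiber.

Next, for $u\in B_\varepsilon$ and $0<t\le1$, put
$$f^t(u)=\big(t^{-1}v(tu),\,t^{-2}z(tu)\big).$$
The dilation $(v,z)\mapsto(tv,t^2z)$ is a contactomorphism, so $f^t$ is a Legendrian embedding. It has the same differential at $0$ as $f$, and it satisfies the same two bounds. In particular it stays in the chart.

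By Taylor's formula, $f^t$ extends smoothly to $t=0$, continuously in $f$. The limit is $f^0(u)=(A_iu,q(u))$ for a quadratic form $q$. Since $A_i$ has Lagrangian image,
$$dq=-\tfrac12\omega(A_iu,A_i\,du)=0 .$$
Hence $f^0(u)=(A_iu,0)$. This is an embedding, and it does not depend on $f$.

Use $f^t\circ\rho_1$ on each copy of $\mathbb R^n$ and leave the collars unchanged. This deforms the family, inside the fiber, to a constant family. The formula for $f^0\circ\rho_1$, with $\varepsilon$ small, also shows that the fiber is nonempty. $\square$

The next lemma combines results of Lin [Li] and Rudolph [Ru]. We include the argument for the finite order statement because we need it for arbitrary coefficients.

**Lemma 5.1.2.** *For every $k\ge1$ there is a long Legendrian knot $J$ with $(w(J),r(J))=(2,0)$ whose underlying knot is nontrivial and has the following property: every invariant of order $\le k-1$, with values in any abelian group, takes the same value on it as on the unknot.*

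*Proof.* Take the $k$-fold iterated untwisted positive Whitehead double of the right-handed trefoil.

Rudolph [Ru] showed that if a knot has a Legendrian representative with $tb\ge0$, then its untwisted positive double has one with $tb=1$. The trefoil has a representative with $tb=1$, so the iterated double has one too. By Bennequin's inequality this knot is nontrivial. It therefore has genus one, and the same inequality gives $r=0$. Let $J$ be a corresponding long knot.

The knot is the core of $V_k$, where $V_0\supset V_1\supset\dots\supset V_k$ are solid tori and the core of $V_i$ is the double of the core of $V_{i-1}$. At the clasp of $V_i$ choose a crossing disc $D_i\subset V_{i-1}$ that meets the core of $V_i$ twice, with opposite signs. Placing each clasp away from the earlier discs, we arrange that the $D_i$ have disjoint ball neighborhoods.

A full twist along $D_i$, with the appropriate sign, undoes the clasp. It turns the core of $V_i$ into an unknot lying in a ball in $V_{i-1}$. It preserves the zero framing of this core, because the linking number with $\partial D_i$ is zero.

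For $S\subset\{1,\dots,k\}$, let $J_S$ be the result of twisting along all $D_i$ with $i\in S$. Suppose that $S\neq\emptyset$, and let $i=\max S$. The twists with smaller index only re-embed $V_{i-1}$. So $V_i$ becomes an unknotted solid torus with zero framing. Then $J_S$ is a $(k-i)$-fold untwisted double of the unknot, and hence is the unknot.

Each twist can be performed by crossing changes inside its own ball. By telescoping in each ball, $\sum_S(-1)^{|S|}J_S$ is an integral combination of resolutions of knots with $k$ double points. An invariant $\nu$ of order $\le k-1$ vanishes on this sum. This gives $\nu(J)=\nu(\text{unknot})$. $\square$

### 5.2. Proof of Theorem 3.1

Let $U\in\mathcal O_k$. Evaluation at the origins gives weak equivalences
$$\mathrm{Mon}(U)\to P,\qquad \mathrm{Lag}(U)\to P^L,\qquad \mathrm{Emb}(U)\to C .$$
The first two hold because the components of $U$ are contractible, with the collars contributing contractible factors. The third is standard. It also follows from the proof of Proposition 5.1.1, with diffeomorphisms and ordinary dilations. Hence $\mathrm{FLeg}(U)\to C\times^h_PP^L$ is a weak equivalence.

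Both $P$ and $P^L$ are fiber bundles over $Y^j$. The spaces $C$ and $C^L$ are their restrictions to the space of configurations of distinct interior points. Therefore $C^L\to C\times^h_PP^L$ is a weak equivalence.

The square
$$\begin{array}{ccc}\mathrm{Leg}(U)&\longrightarrow&\mathrm{FLeg}(U)\\ \downarrow&&\downarrow\\ C^L&\longrightarrow&C\times^h_PP^L\end{array}$$
commutes. Its left map is a weak equivalence by Proposition 5.1.1, and we have just treated the right and bottom maps. So $\mathrm{Leg}(U)\to\mathrm{FLeg}(U)$ is a weak equivalence. Statement **a** follows from (C1), and for $k=\infty$ by passing to the homotopy limit.

Again by (C1),
$$T_k\mathrm{FLeg}\simeq T_k\mathrm{Emb}\times^h_{T_k\mathrm{Mon}}T_k\mathrm{Lag}.$$
The functors $\mathrm{Mon}$ and $\mathrm{Lag}$ are spaces of sections. By (C2), the maps $\mathrm{Mon}(\Lambda)\to T_k\mathrm{Mon}$ and $\mathrm{Lag}(\Lambda)\to T_k\mathrm{Lag}$ are weak equivalences. This proves **b**.

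It also shows that both vertical maps in **c** are homotopy base changes of $T_k\mathrm{Lag}\to T_k\mathrm{Mon}$, compatibly with the horizontal maps. This proves **c**. $\square$

### 5.3. Proof of Theorem 3.3

Apply (C3) with $m=2n+1$. The codimension $n+1$ is at least three, and
$$k(m-n-2)+1-n=(k-1)(n-1).$$
By Theorem 3.1**c**, the map $\mathrm{FLeg}(\Lambda)\to T_k\mathrm{FLeg}$ has the same connectivity. This number tends to infinity with $k$, which proves **a**.

For $k\ge2$ the connectivity is at least one, so the map is bijective on components. This proves **b**.

Murphy [Mu] proved the following for $n\ge2$ and connected $\Lambda$: every formal Legendrian embedding is formally isotopic to a loose Legendrian embedding, and formally isotopic loose Legendrian embeddings are Legendrian isotopic. Combined with the bijection on components, this gives **c**. $\square$

### 5.4. Proof of Theorem 3.4

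**5.4.1. Auxiliary functors.** Let $H\subset S^2$ be the open hemisphere $\{x>0\}$, and put $S'=S^2\setminus\{\pm e_z\}$. Note that $H\subset S'$. For open $U\subset I$ put
$$\Delta(U)=\{(s,t)\in U\times U:s\le t\},\qquad E(U)=\{(s,t)\in\Delta(U):s=0\text{ or }t=1\}.$$
Define three spaces of continuous maps.

- $G(U)$ consists of the maps $\Delta(U)\to S^2$ that send $E(U)$ into $H$.
- $D(U)$ consists of the maps $U\to S^2$ that send $0$ and $1$ into $H$.
- $D'(U)\subset D(U)$ consists of the maps with values in $S'$.

Restriction to the diagonal gives a map $G\to D$. Put $\Phi=G\times^h_DD'$.

The functors $D$ and $D'$ are polynomial of degree $\le1$. We claim that $G$ is polynomial of degree $\le2$. Since $E(U)\subset\Delta(U)$ is a cofibration,
$$G(U)\simeq\mathrm{Map}(\Delta(U),S^2)\times^h_{\mathrm{Map}(E(U),S^2)}\mathrm{Map}(E(U),H).$$
The assignments $\Delta$ and $E$ preserve intersections and increasing unions, and they take isotopy equivalences to homotopy equivalences. So the three mapping spaces are good functors.

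If $A_0,A_1,A_2$ are pairwise disjoint, any pair of points misses one of them. Hence the open sets $\Delta(U\setminus A_i)$ cover $\Delta(U)$, and likewise for $E$. The corresponding cubes are homotopy cocartesian, and mapping out of them gives homotopy cartesian cubes. This proves the claim. It follows that $\Phi$ is also polynomial of degree $\le2$.

The space $G(I)$ is contractible, because the triangle $\Delta(I)$ deformation retracts onto the arc $E(I)$ and $H$ is contractible.

**5.4.2. The splitting.** To $f\in\mathrm{Emb}(U)$ assign its Gauss map
$$g_f(s,t)=\frac{f(t)-f(s)}{|f(t)-f(s)|}\quad(s<t),\qquad g_f(t,t)=\frac{f'(t)}{|f'(t)|}.$$
Interior points of $I$ are mapped into $\{0<x<1\}$, so $g_f\in G(U)$.

Taking the direction of the image of $\partial_t$ gives a map $\mathrm{Mon}\to D$. It restricts to $\mathrm{Lag}\to D'$, because $\xi$ never contains $e_z$. The two composites $\mathrm{Emb}\to G\to D$ and $\mathrm{Emb}\to\mathrm{Mon}\to D$ agree.

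The space $Y$ is contractible, and the unit circle of each contact plane is a deformation retract of $S'$. Hence
$$\mathrm{Mon}(I)\xrightarrow{\ \simeq\ }D(I)\simeq\Omega S^2,\qquad \mathrm{Lag}(I)\xrightarrow{\ \simeq\ }D'(I)\simeq\Omega S^1 .$$
Using (C1) and (C2), we obtain
$$T_k\mathrm{FLeg}\simeq T_k\mathrm{Emb}\times^h_{T_kD}T_kD'\simeq T_k\mathrm{Emb}\times^h_{T_kG}T_k\Phi .$$
For $k\ge2$ we have $T_kG\simeq G(I)\simeq *$ and $T_k\Phi\simeq\Phi(I)$. Together with Theorem 3.1**a**, this shows that the natural map
$$T_k\mathrm{Leg}\longrightarrow T_k\mathrm{Emb}\times T_k\Phi\simeq T_k\mathrm{Emb}\times\Phi(I)$$
is a weak equivalence.

The space $\Phi(I)$ is equivalent to the homotopy fiber of $\Omega S^1\to\Omega S^2$. The inclusion of the equator in $S^2$ is null-homotopic, so
$$\Phi(I)\simeq\Omega(S^1\times\Omega S^2)\simeq\mathbb Z\times\Omega^2S^2 .$$

**5.4.3. The components.** A point of $\Phi(I)$ is a map to $S^2$ from a disc, namely the triangle with a collar attached along its diagonal side. The boundary of the disc is mapped into $S'$, and a fixed boundary arc is mapped into the contractible set $H$. Therefore
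$$\pi_0\Phi(I)=\pi_2(S^2,S')\cong H_2(S^2,S')\cong\mathbb Z^2 .$$
The middle isomorphism follows from the five lemma applied to the exact sequences of the pair. The two coordinates are the degrees $d_+$ and $d_-$ over $e_z$ and $-e_z$.

Let $L$ be a Legendrian knot with generic projection to the $(x,y)$-plane. The preimages of $\pm e_z$ under $g_L$ are exactly the crossings of this projection. For the appropriate orientation of the triangle, the local degree at each crossing is the sign of the crossing. So $d_++d_-=w(L)$.

Up to a universal sign, $d_+-d_-$ is the winding number of the boundary of the triangle around the $z$-axis. The arc $E(I)$ is mapped into $H$ and contributes nothing, and the diagonal contributes $r(L)$.

Finally, $(d_+,d_-)\mapsto(d_++d_-,\pm(d_+-d_-))$ is a bijection $\mathbb Z^2\to Q$. $\square$

### 5.5. Proof of Theorem 3.5

**Statement a.** Let $(g,w_0,r_0)\in G_k\times Q$. By (C4) there is a smooth long knot $K$ with $\mathrm{ev}_k(K)=g$. Choose a Legendrian representative $L$ of $K$, and let $J$ be the knot of Lemma 5.1.2. By (C4), its underlying knot represents zero in $G_k$.

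Let $L_m$ be the concatenation of $L$ with $m$ copies of $J$. By additivity its underlying knot still represents $g$, and
$$w(L_m)=w(L)+2m,\qquad r(L_m)=r(L).$$
For all large $m$ we have $w(L_m)-w_0\ge|r(L)-r_0|$, and the two sides have the same parity. Suitable stabilizations of $L_m$ therefore have invariants $(w_0,r_0)$. By Theorem 3.4 they lie in the prescribed component. Their knot types are distinct for distinct $m$, since $J$ is nontrivial and the genus is additive.

**Statement b.** Chekanov [Ch] found two nonisotopic Legendrian knots with the same knot type, Thurston–Bennequin number and rotation number. Long knots with these closures are nonisotopic. By Theorem 3.4 they have the same image in $\pi_0T_\infty\mathrm{Leg}$. So $\pi_0\mathrm{ev}_\infty$ is not injective.

By (C4), the maps $G_{k+1}\to G_k$ are surjective. The ranks of the $G_k$ are unbounded, as the coefficients of the logarithm of the Conway polynomial show. Hence $\varprojlim G_k$ is uncountable.

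The map $\pi_0T_\infty\mathrm{Emb}\to\varprojlim G_k$ is surjective, as it is for any tower of spaces. By Theorem 3.4, the set $\pi_0T_\infty\mathrm{Leg}$ is then uncountable. There are only countably many Legendrian isotopy classes, so $\pi_0\mathrm{ev}_\infty$ is not surjective. $\square$

### 5.6. Proof of Theorem 4.1

By Corollary 3.2, it suffices in each case to find Legendrian embeddings that are formally isotopic but not Legendrian isotopic.

**Statement a.** In the standard $\mathbb R^3$, Legendrian knots with the same knot type, Thurston–Bennequin number and rotation number are formally isotopic [Mu, Appendix], [FMP]. By [ENV], the twist knot $K_{-2m}$ has $\lceil m^2/2\rceil$ pairwise nonisotopic Legendrian representatives with $(tb,r)=(1,0)$. Take $m$ large. These knots remain nonisotopic in $S^3$, since a generic Legendrian isotopy there misses a point.

**Statement b.** Choose a supporting open book with connected binding. The complement of the binding is tight [EV]. A Legendrian approximation $L$ of a transverse knot with tight complement also has tight complement [Et].

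On the other hand, every formal Legendrian knot in an overtwisted contact $3$-manifold is formally isotopic to a Legendrian knot with overtwisted complement. This is the existence part of the $h$-principle for loose knots [EF, Dy], recalled in [dPN]. Applying it to $L$ gives a formally isotopic knot $L'$ with overtwisted complement.

A Legendrian isotopy extends to an ambient contact isotopy, so $L$ and $L'$ are not Legendrian isotopic.

**Statement c.** Casals, Murphy and Presas [CMP] proved that a contact manifold of dimension at least five is overtwisted if and only if its standard Legendrian unknot is loose. So in our manifold the standard unknot is not loose. By [Mu] it is formally isotopic to a loose sphere. Looseness is preserved by Legendrian isotopy, so the two spheres are not isotopic.

**Statement d.** Ekholm, Etnyre and Sullivan [EES] constructed infinitely many pairwise nonisotopic Legendrian $n$-spheres in $\mathbb R^{2n+1}$ with the same Thurston–Bennequin number and rotation class. By [Mu, Appendix], at most two formal isotopy classes have these invariants. So infinitely many of the spheres lie in one formal class. $\square$
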